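# Electroweak Baryogenesis from the Higgs–Gluon Operator: strong sphalerons and electric dipole moments

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The operator $H^\dagger H\,W\tilde W$ is excluded as the source of the baryon asymmetry by the electron electric dipole moment. We show that its gluonic partner $H^\dagger H\,G\tilde G$, which had been thought to require a thick bubble wall, is an efficient source and works well for thin walls. We obtain the asymmetry in closed form from the standard diffusion equations, with an error bound valid for arbitrary top quark and Higgs reaction rates. We find: i) a change of the QCD angle by $0.01$–$0.05$ across the wall gives the observed asymmetry; ii) this is allowed by a conservative treatment of hadronic dipole moments, though not by central values of the matrix elements, and planned experiments can decide; iii) with a singlet in place of $H^\dagger H$, the mechanism requires no observable dipole moment.

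---

The standard model has passed its tests at the LHC, but it leaves the baryon asymmetry of the universe unexplained. Of Sakharov's three conditions [1], weak sphalerons supply the violation of baryon number [2]. The electroweak transition, however, is a crossover for $m_h=125$ GeV, and the Kobayashi–Maskawa phase has too small an effect. If the missing physics is heavy, an effective lagrangian should describe it.

Zhang and Young [3], following Ref. [4], took this route with the operator $O_w\propto H^\dagger H\,W\tilde W$. They found that baryogenesis requires an electron electric dipole moment (EDM) of at least $10^{-28}$–$10^{-27}\,e$ cm. The limit is now $4.1\times10^{-30}\,e$ cm [5]. A dimension-six phase in the top Yukawa coupling fails for the same reason [6]. A phase in the $\tau$ coupling has been reported to work [7], but with a source term whose validity is disputed [8]. Scenarios that retain $W\tilde W$ at a wall now use a new scalar with a large field excursion [9].[F.1]

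In this paper we study the gluonic operator $O_g\propto H^\dagger H\,G\tilde G$. It is listed in Ref. [3] and set aside, on the ground that the wall would have to be thick enough to keep strong sphalerons in equilibrium. We show that no such condition is needed.

The ingredients are known. Strong sphalerons change quark chirality [10], and usually suppress baryogenesis [11]. Chirality can diffuse ahead of the wall [12]. A homogeneous rolling QCD angle can be converted into baryon number [13], and the strong phase has also been used through the $W\tilde W$ coupling that it induces [14]. To our knowledge, the asymmetry due to a QCD angle that changes across the electroweak wall has not been calculated.

We add to the standard model

$$
O_g=c_g\,\frac{2H^\dagger H}{\Lambda^2}\,\frac{g_s^2}{32\pi^2}\,G^a_{\mu\nu}\tilde G^{a\mu\nu}. \tag{1}
$$

In a Higgs background $\phi$ this shifts the QCD angle by $\theta=c_g\phi^2/\Lambda^2$. We write

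$$
\Delta\theta=c_g\frac{\phi_n^2}{\Lambda^2},\qquad \theta_0=c_g\frac{v^2}{\Lambda^2}, \tag{2}
$$

where $\phi_n$ is the field inside the bubble and $v=246$ GeV. Baryogenesis depends on $\Delta\theta$ and the EDMs on $\theta_0$. As usual for this operator, we assume that an axion removes the constant part of the angle at low energy. The axion is too weakly coupled to follow the wall.

A comment on the phase transition is in order. It can be made strongly first order by the operator $(H^\dagger H)^3$ [15] or by a singlet [16]. We assume that this has been done, and that sphalerons are frozen inside the bubble. The wall is an input. It is planar and moves with speed $v_w$ toward the symmetric phase at $z>0$. Stationary quantities obey $\partial_t=-v_w\partial_z$, so

$$
\dot\theta=v_w\,\Delta\theta\,\sigma(z),\qquad \sigma\ge0,\qquad \int\sigma\,dz=1 . \tag{3}
$$

We now calculate the asymmetry. What we use about the plasma is the following.

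i) Strong sphalerons have the diffusion rate $\Gamma_s\simeq1.4\times10^{-3}\,T^4$ [17]. Each transition creates one left-handed quark and removes one right-handed quark of every flavor. In linear response [18], and with a suitable sign convention for $\theta$, their net rate per volume is $(\Gamma_s/2T)(\dot\theta-\mu_5)$, where $\mu_5=\sum_f(\mu_{f_L}-\mu_{f_R})$.

ii) Weak sphalerons have the rate $\Gamma_w\,w(z)$, with $\Gamma_w=(8.0\pm1.3)\times10^{-7}\,T^4$ [19]. The function $w$ rises monotonically from 0 inside the bubble to 1 outside. We work to first order in $\Gamma_w$.[F.2]

iii) Charges obey the standard diffusion equations [12,20] at constant temperature, with massless susceptibilities. All quarks have the diffusion constant $D\simeq6/T$, and the Higgs has $D_H\simeq20/T$. Light Yukawa couplings and hypercharge screening are neglected.

Let $q_i$ be the quark doublets, and put $\mathcal D=-v_w\partial_z-D\partial_z^2$, with $\mathcal D_H$ defined likewise. A quark of given flavor and chirality has density $\mu T^2/2$, and the Higgs doublet has $2\mu_HT^2/3$. The equations are

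$$
\begin{aligned}
&\mathcal D\mu_{q_{1,2}}=R, &&\mathcal D\mu_{u_R,d_R,s_R,c_R,b_R}=-R,\\
&\mathcal D\mu_{q_3}=R-\tfrac12J, &&\mathcal D\mu_{t_R}=-R+J,\\
&\tfrac43\mathcal D_H\mu_H=-\gamma_Y(m+\mu_H)-\gamma_H\mu_H ,
\end{aligned} \tag{4}
$$

where $m=\mu_{q_3}-\mu_{t_R}$ and

$$
R=\frac{\Gamma_s}{T^3}(\dot\theta-\mu_5),\qquad J=\gamma_Y(m+\mu_H)+\gamma_M\,m . \tag{5}
$$

Here $\gamma_Y,\gamma_M,\gamma_H$ describe the top Yukawa interaction, top mass flips and Higgs damping. Their values are poorly known. We allow them to be arbitrary bounded non-negative functions of $z$ that approach their limits exponentially, with $\gamma_M,\gamma_H>0$ inside the bubble. All chemical potentials vanish far from the wall.

Two consequences are immediate. First, $\mathcal D$ annihilates the total quark number $2\sum\mu_{q_i}+\sum\mu_{f_R}$, which therefore vanishes. The bias on weak sphalerons is then $3\sum\mu_{q_i}=\tfrac34\mu_5$. Each weak transition changes baryon number by three units, so the density left behind the wall is

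$$
n_B=-\frac98\,\frac{\Gamma_w}{T}\,\mathcal F\,\Delta\theta,\qquad
\mathcal F\equiv\frac{1}{v_w\Delta\theta}\int w\,\mu_5\,dz . \tag{6}
$$

Second, integrating the equation for $u_R$ gives $\int R\,dz=0$. This is the sum rule

$$
\int\mu_5\,dz=v_w\,\Delta\theta . \tag{7}
$$

Neither the wall thickness nor $\Gamma_s$ appears in it. A thin wall injects a chirality proportional to $\Gamma_s$, which survives for a time proportional to $1/\Gamma_s$. The efficiency $\mathcal F$ is the fraction of the fixed total (7) that lies where weak sphalerons are active.

To calculate $\mathcal F$, define

$$
\Gamma=\frac{12\Gamma_s}{T^3},\qquad \ell=\sqrt{\frac D\Gamma}\simeq\frac{18.9}{T},\qquad \nu=\frac{v_w}{\sqrt{D\Gamma}}\simeq3.15\,v_w . \tag{8}
$$

We measure lengths in units of $\ell$, rates in units of $\Gamma$, and chemical potentials in units of $v_w\Delta\theta/\ell$. Then $\mathcal D=-\nu\partial_z-\partial_z^2$ and $\mathcal F=\int w\mu_5\,dz$. Equations (4) give $\mathcal D\mu_5=12R-2J$ and $\mathcal Dm=2R-\tfrac32J$, that is,

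$$
(1+\mathcal D)\mu_5=\sigma-2J,\qquad \mathcal D\left(m-\tfrac16\mu_5\right)=-\tfrac76J . \tag{9}
$$

Consider first $J=0$, and call the solution $\mu^0$ and its efficiency $\mathcal F_0$. The Green function of $1+\mathcal D$ is $e^{-k_+z}/\Sigma$ for $z>0$ and $e^{k_-z}/\Sigma$ for $z<0$, where

$$
\Sigma=\sqrt{4+\nu^2},\qquad k_\pm=\tfrac12(\Sigma\pm\nu).
$$

Both $\sigma$ and $w'$ are probability densities. Let $z_\theta$ and $z_w$ be independent points drawn from them. Then $X=z_w-z_\theta$ is the distance from the source forward to the edge of the sphaleron region. Integrating the Green function from $X$ to infinity, we find

$$
\mathcal F_0=\langle P(X)\rangle,\qquad
P(X)=\begin{cases}(k_-/\Sigma)\,e^{-k_+X}, & X\ge0,\\[2pt] 1-(k_+/\Sigma)\,e^{k_-X}, & X<0.\end{cases} \tag{10}
$$

For a thin wall this is

$$
P(0)=\frac12\left(1-\frac{v_w}{\sqrt{v_w^2+4D\Gamma}}\right). \tag{11}
$$

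For a very thick wall $P$ acts as a step function, and Eq. (10) reduces to the local estimate $\int w\sigma\,dz$.

The function $P$ is decreasing, is concave for $X<0$, and has $P'(0)=-k_+P(0)$. With $X_+=\max(X,0)$ it therefore lies between $P(0)e^{-k_+X_+}$ and $P(0)e^{-k_+X}$. Jensen's inequality gives

$$
P(0)\,e^{-k_+\langle X_+\rangle}\le\mathcal F_0\le P(0)\,\langle e^{-k_+X}\rangle . \tag{12}
$$

Next we restore the top quark. We shall not solve for $J$. We use only the fact that the reactions in it dissipate free energy. Put

$$
\alpha=\nu D/D_H,\qquad \beta=\nu-\alpha ,
$$

so that $\alpha\le\beta$ when $D_H\ge2D$, and write $\tilde f=e^{\alpha z}f$.[F.3] Integration by parts gives

$$
\int e^{2\alpha z}\mu_H\,\mathcal D_H\mu_H\,dz=\int\left[\frac{D_H}{D}\,\tilde\mu_H'^{\,2}+\alpha\Big(\nu-\frac{D_H}{D}\alpha\Big)\tilde\mu_H^2\right]dz\ge0 .
$$

By the Higgs equation in (4), it follows that $\int\gamma_Y\tilde\mu_H(\tilde m+\tilde\mu_H)\,dz\le0$. Hence

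$$
\int\tilde J\tilde m\,dz=\int\left[\gamma_Y(\tilde m+\tilde\mu_H)^2+\gamma_M\tilde m^2-\gamma_Y\tilde\mu_H(\tilde m+\tilde\mu_H)\right]dz\ge0 . \tag{13}
$$

On the Fourier transforms of tilded functions, $\mathcal D$ acts as multiplication by $d(k)=(\alpha-ik)(\beta+ik)$. Equations (9) become

$$
\tilde\mu_5=\tilde\mu^0-\frac{2\tilde J}{1+d},\qquad
\tilde m=\frac{\tilde\mu^0}{6}-\left[\frac{1}{3(1+d)}+\frac{7}{6d}\right]\tilde J . \tag{14}
$$

Both terms in the bracket have positive real part. Define

$$
\rho(k)={\rm Re}\,\frac1d=\frac{k^2+\alpha\beta}{(k^2+\alpha^2)(k^2+\beta^2)},\qquad N^2=\int\frac{dk}{2\pi}\,\rho\,|\tilde J|^2 .
$$

Inserting (14) in (13) and dropping the first term of the bracket, we get $7N^2\le\int\tilde J\tilde\mu^0dz$. Since $\sigma\ge0$, we have $|\tilde\mu^0(k)|\le\langle e^{\alpha z_\theta}\rangle/|1+d|$. The Cauchy–Schwarz inequality then gives

$$
N\le\frac17\langle e^{\alpha z_\theta}\rangle\sqrt{I_1},\qquad I_1=\int\frac{dk}{2\pi}\frac{1}{\rho\,|1+d|^2}. \tag{15}
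$$

Now $\mathcal F-\mathcal F_0=\int e^{-\alpha z}w\,(\tilde\mu_5-\tilde\mu^0)\,dz$. After an integration by parts, the Fourier transform of $e^{-\alpha z}w$ has modulus at most $\langle e^{-\alpha z_w}\rangle/\sqrt{k^2+\alpha^2}$. Applying Cauchy–Schwarz once more,

$$
|\mathcal F-\mathcal F_0|\le2N\langle e^{-\alpha z_w}\rangle\sqrt{I_2},\qquad I_2=\int\frac{dk}{2\pi}\frac{1}{(k^2+\alpha^2)\,\rho\,|1+d|^2}. \tag{16}
$$

The integrals are easily bounded. One has $|1+d|^2=(k^2+p^2)(k^2+q^2)$, with $p+q=\Sigma$ and $pq=\Pi\equiv1+\alpha\beta$. The integrals of $1/|1+d|^2$ and $k^2/|1+d|^2$ over $dk/2\pi$ are thus $1/(2\Sigma\Pi)$ and $1/(2\Sigma)$. In $I_1$ we use $1/\rho\le k^2+\beta^2$. In $I_2$ we use

$$
\frac{1}{(k^2+\alpha^2)\rho}=1+\frac{\beta(\beta-\alpha)}{k^2+\alpha\beta},
$$

and $|1+d|\ge\Pi$ in the second term. This gives

$$
I_1\le\frac{1+\nu\beta}{2\Sigma\Pi},\qquad I_2\le\frac{1}{2\Sigma\Pi}+\frac{\beta-\alpha}{2\Pi^2}\sqrt{\frac\beta\alpha}.
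$$

Combining (15) and (16), we conclude that for all top and Higgs rates

$$
|\mathcal F-\mathcal F_0|\le E\,\langle e^{-\alpha X}\rangle,\qquad
E=\frac{1}{7\Sigma\Pi}\left\{(1+\nu\beta)\left[1+\frac{\Sigma(\beta-\alpha)}{\Pi}\sqrt{\frac\beta\alpha}\,\right]\right\}^{1/2}. \tag{17}
$$

In particular, a thin wall with $\nu\to0$ has $|\mathcal F-\tfrac12|\le\tfrac1{14}$. For $D_H/D=10/3$, the expression (17) satisfies both $E\le0.072+0.044\,\nu$ and $E<0.15$ at every $\nu$.

We now arrive at the ratio of baryon number to entropy. With $s=2\pi^2g_*T^3/45$ and $g_*=106.75$, Eq. (6) reads

$$
\frac{|n_B|}{s}=\frac{405}{16\pi^2g_*}\frac{\Gamma_w}{T^4}\,\mathcal F\,|\Delta\theta|\simeq1.9\times10^{-8}\,\mathcal F\,|\Delta\theta| . \tag{18}
$$

The sign is set by that of $c_g$. The observed value $8.7\times10^{-11}$ requires

$$
\mathcal F\,|\Delta\theta|\simeq4.5\times10^{-3}. \tag{19}
$$

Equations (10), (17) and (18) are our main result.

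For numerical values we take $\phi=\tfrac12\phi_n[1-\tanh(z/L)]$ and, as in Ref. [3], switch off the weak sphalerons at a critical field $\phi_c=\epsilon\phi_n$. The variable $y=\phi(z_\theta)/\phi_n$ has the density $2y$ on $[0,1]$, and

$$
X=\frac L2\ln\frac{(1-\epsilon)\,y}{\epsilon\,(1-y)} .
$$

With $n=k_+L/2$, the averages in (12) are

$$
\langle X_+\rangle=\frac L2\Big(\ln\frac1\epsilon+1-\epsilon\Big),\qquad
\langle e^{-k_+X}\rangle=\Big(\frac{\epsilon}{1-\epsilon}\Big)^{n}\,\frac{(1-n)\pi n}{\sin\pi n}. \tag{20}
$$

Also $\langle e^{-2X/L}\rangle=\epsilon/(1-\epsilon)$. By Jensen's inequality, $\langle e^{-\alpha X}\rangle\le1$ whenever $\epsilon\le\frac12$ and, in physical units, $L\le2D_H/v_w$.

For $\epsilon=0.2$ and $\phi_n=200$ GeV we obtain the following values. The ranges in the last two columns cover all top and Higgs rates.

| $v_w$ | $LT$ | $\mathcal F_0$ | $E$ | required $\lvert\Delta\theta\rvert$ | required $\lvert\theta_0\rvert$ |
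|---|---|---|---|---|---|
| 0.1 | 4 | 0.313–0.320 | 0.084 | 0.011–0.020 | 0.017–0.030 |
| 0.1 | 8 | 0.232–0.250 | 0.084 | 0.014–0.031 | 0.021–0.046 |
| 0.2 | 4 | 0.247–0.254 | 0.094 | 0.013–0.030 | 0.020–0.045 |
| 0.3 | 4 | 0.191–0.199 | 0.100 | 0.015–0.050 | 0.023–0.075 |

The first line corresponds to $\Lambda/\sqrt{|c_g|}\simeq1.4$–$1.9$ TeV. The uncertain $\phi_c$ matters little: halving $\epsilon$ lowers $\mathcal F_0$ in that line by about 10%.

There is also a bound that does not depend on the wall speed. The probability of $X<0$ is $\epsilon^2$, so

$$
\mathcal F\le\epsilon^2+(1-\epsilon^2)P(0)+E .
$$

For $\nu\le1$ we have $P(0)\le\tfrac12-0.22\,\nu$, and for $\nu>1$ we have $P(0)<0.28$. With the two bounds on $E$, this gives $\mathcal F<2/3$ for $\epsilon\le0.4$ and $L\le2D_H/v_w$. Since $\phi_n\le v$, Eq. (19) then implies

$$
|\theta_0|\gtrsim7\times10^{-3},\qquad \Lambda\lesssim3\sqrt{|c_g|}\ {\rm TeV}. \tag{21}
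$$

The length $\ell$ is close to the mean free path $\tau=3D$, so we should check how much depends on the diffusion approximation. The sum rule (7) does not, since it uses only the conservation law for $u_R$. Neither does the limit $\mathcal F_0\to\frac12$ for a slow thin wall. In any linear transport theory of massless quarks, $\mu_5$ is the convolution of $\dot\theta$ with a kernel of unit integral, and that kernel becomes even in $z$ as $v_w\to0$.

The finite thickness can be checked with a Boltzmann equation with isotropic scattering, again at $J=0$ and $v_w\to0$. In physical units the kernel is $(1-c)\sum_{j\ge1}c^{\,j-1}\mathcal E^{*j}$. Here $c=1-\Gamma\tau\simeq0.70$, $\mathcal E=E_1(|z|/\tau)/2\tau$, and $E_j$ are the exponential integrals. For $j\ge2$ the convolution powers obey $\mathcal E^{*j}\le\int\mathcal E^2dz=(\ln2)/\tau$. Thus for $X\ge0$

$$
P(X)\ge\frac12-\frac{1-c}{2}\left[1-E_2(X/\tau)\right]-c\,\frac X\tau\ln2 . \tag{22}
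$$

The right side is convex, so we may insert $\langle X_+\rangle$. For $LT=4$ this gives $\mathcal F_0\ge0.29$, against $0.39$ from diffusion.

Let us turn to the electric dipole moments. At one loop, $O_g$ induces quark chromoelectric moments. In our normalization the result of Ref. [21], with the counterterm set to zero at $\Lambda$, is

$$
|\tilde d_q|=\frac{\alpha_s}{16\pi^3}\,\frac{m_q|\theta_0|}{v^2}\left(\ln\frac{\Lambda^2}{m_h^2}+\frac32\right). \tag{23}
$$

Take $\Lambda=1$ TeV and the weak-scale values $\alpha_s=0.11$ and $m_d=2.7$ MeV. Then Eq. (21) gives

$$
|\tilde d_d|\gtrsim7\times10^{-27}\ {\rm cm}. \tag{24}
$$

Unless hadronic contributions cancel, the neutron EDM is therefore of order $10^{-26}\,e$ cm. The present limit is $1.8\times10^{-26}\,e$ cm [22].

For a quantitative comparison we use the analysis of Ref. [21] at $\Lambda=1$ TeV. Its coefficient is related to ours by $|\theta_0|=16\pi^2v^2|C_{\varphi\tilde G}|$.

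i) When the hadronic and nuclear matrix elements are varied over their allowed ranges, $v^2|C_{\varphi\tilde G}|<1.2\times10^{-3}$, set by the neutron. Rescaled from the older neutron limit $3.0\times10^{-26}\,e$ cm to the present one, this is $|\theta_0|\lesssim0.11$. Every entry of our table is allowed.

ii) With central values and no theoretical errors, mercury gives $5.3\times10^{-5}$, or $|\theta_0|<8\times10^{-3}$. The smallest entry of our table exceeds this by a factor of two.

iii) The projection for planned experiments and improved matrix elements is $1.3\times10^{-5}$, or $|\theta_0|<2\times10^{-3}$. This lies below the lower bound (21), so these experiments can find the effect or exclude the operator as the sole source.

The electron EDM first appears at three loops, because the gluons must end on a closed quark line. We have not calculated it in full. One contribution can be estimated from the CP-odd top Yukawa coupling $2(\alpha_s/\pi)^2\theta_0\ln(\Lambda/m_t)$ that $O_g$ induces [23]. With Ref. [24], it gives about $3\times10^{-29}|\theta_0|\,e$ cm, or $10^{-30}\,e$ cm for $|\theta_0|=0.03$. Other diagrams enter at the same order, and their sum could give a competitive limit.

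The same comparison is far worse for $O_w$. Normalize its angle $\theta_W$ as in Eqs. (1) and (2). The local estimate of Refs. [3,4] amounts to replacing $\frac34\mathcal F$ by $\epsilon^2$, and so requires $|\Delta\theta_W|\simeq0.085$. The bound of Ref. [21], rescaled to the limit of Ref. [5], is $3\times10^{-4}$. This operator misses by a factor of about 300, with no hadronic uncertainty to relieve it.

Equations (10), (17) and (18) hold whichever field changes $\theta$, and this gives a model free of the EDM limits. Let $S$ be a real pseudoscalar singlet with $\theta=S/f$. A heavy quark with mass term $M+i\lambda\gamma_5S$ generates this coupling, with $f=M/\lambda$. In the two-step transition of Ref. [16], $S=S_0$ outside the bubble and $S=0$ inside. As in that work, a very small explicit bias is needed to select the sign of $S_0$. Apart from this bias, the new interactions and the present vacuum conserve CP, so they induce no EDM.

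For the profile $S=S_0(1-\phi/\phi_n)$, the variable $y$ is uniformly distributed. Then $\langle X_+\rangle=\frac L2\ln(1/\epsilon)$, and $\langle e^{-\alpha X}\rangle<1$ for the walls of the table. For the first of these, Eqs. (12) and (17) give $\mathcal F\ge0.26$. The observed asymmetry is thus obtained for a value of $f$ satisfying

$$
f\gtrsim5.7\ {\rm TeV}\times\frac{S_0}{100\ {\rm GeV}} . \tag{25}
$$

In conclusion, a QCD angle that changes by a few hundredths across the electroweak bubble wall can produce the baryon asymmetry. With only standard model fields in the operator, baryogenesis implies the lower bounds (21) and (24). These replace the excluded electron prediction of Ref. [3] by a hadronic prediction at the edge of present sensitivity. With a singlet, the mechanism needs only a coupling to gluons suppressed by several TeV.

The reason that the gluonic operator does well is simple. $O_w$ acts only in the leading edge of the wall, where $\phi<\phi_c$, and so wastes most of its change of angle. A Yukawa phase creates quark chirality, which strong sphalerons then erase [11]. For $O_g$ the strong sphalerons are themselves the source. They operate across the entire wall, and diffusion carries up to about half of the resulting chirality into the symmetric phase.

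Finally, we state the limits of the calculation. The bound (17) is rigorous for the transport equations (4). Those equations are the usual approximation, and should not be trusted much beyond $v_w\simeq0.3$. They also treat the sphaleron rates as local. The required angle scales as $1/\Gamma_w$, and a more recent lattice value [25] would raise it by about 30%. We have not derived $v_w$, $L$ or $\phi_n$ from a specific potential. That calculation and the complete three-loop electron EDM are the next steps in testing the Higgs-only version.

**Footnotes**

[F.1] A different proposal uses higher-dimension operators during sphaleron decoupling, without a bubble wall [26].

[F.2] The neglected washout is of relative order a few times $D_\ell\Gamma_w/(v_w^2T^3)$, where $D_\ell\sim100/T$ is the lepton diffusion constant. This is a few percent at $v_w=0.1$. By a slow wall we mean small $\nu$ with $v_w\gtrsim0.05$.

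[F.3] The weighted integrals converge. Far ahead of the wall, insert a mode $\propto e^{-kz}$ in Eqs. (4), multiply each equation by the conjugate of the corresponding density, and add. In physical units this gives $Bk^2-v_wAk-C=0$, with $0<B\le D_HA$ and $C\ge0$. Decaying modes therefore have $k\ge v_w/D_H$. We assume that $\sigma$ and $w'$ fall off faster than $e^{-\alpha z}$ and $e^{\alpha z}$ at $+\infty$ and $-\infty$ respectively. The argument then holds for any slightly smaller $\alpha$, and Eq. (17) follows in the limit.

**References**

[1] A. D. Sakharov, JETP Lett. **5** (1967) 24.

[2] V. Kuzmin, V. Rubakov and M. Shaposhnikov, Phys. Lett. **B155** (1985) 36.

[3] X. Zhang and B.-L. Young, Phys. Rev. **D49** (1994) 563.

[4] M. Dine, P. Huet, R. Singleton and L. Susskind, Phys. Lett. **B257** (1991) 351.

[5] T. S. Roussy et al., Science **381** (2023) 46.

[6] S. Huber, M. Pospelov and A. Ritz, hep-ph/0610003; J. de Vries, M. Postma, J. van de Vis and G. White, arXiv:1710.04061.

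[7] J. de Vries, M. Postma and J. van de Vis, JHEP **04** (2019) 024; E. Fuchs, M. Losada, Y. Nir and Y. Viernik, JHEP **05** (2020) 056.

[8] J. Cline and B. Laurent, Phys. Rev. **D104** (2021) 083507; M. Postma, J. van de Vis and G. White, JHEP **12** (2022) 121.

[9] K. S. Jeong, T. H. Jung and C. S. Shin, arXiv:1811.03294; K. Harigaya and I. R. Wang, arXiv:2309.00587; M. Vanvlasselaer and W. Yin, arXiv:2604.20762.

[10] L. McLerran, E. Mottola and M. Shaposhnikov, Phys. Rev. **D43** (1991) 2027; R. Mohapatra and X. Zhang, Phys. Rev. **D45** (1992) 2699.

[11] G. Giudice and M. Shaposhnikov, Phys. Lett. **B326** (1994) 118.

[12] A. Cohen, D. Kaplan and A. Nelson, Phys. Lett. **B336** (1994) 41; M. Joyce, T. Prokopec and N. Turok, Phys. Rev. **D53** (1996) 2930.

[13] R. Co and K. Harigaya, Phys. Rev. Lett. **124** (2020) 111602; V. Domcke, Y. Ema, K. Mukaida and M. Yamada, JHEP **08** (2020) 096. See also P. Asadi, D. Cyncynates and S. Gori, arXiv:2610.20706.

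[14] V. Kuzmin, M. Shaposhnikov and I. Tkachev, Phys. Rev. **D45** (1992) 466; G. Servant, arXiv:1407.0030.

[15] X. Zhang, Phys. Rev. **D47** (1993) 3065; C. Grojean, G. Servant and J. Wells, Phys. Rev. **D71** (2005) 036001.

[16] J. R. Espinosa, B. Gripaios, T. Konstandin and F. Riva, JCAP **01** (2012) 012.

[17] G. Moore and M. Tassler, arXiv:1011.1167, with the value as quoted in D. Bödeker and W. Buchmüller, arXiv:2009.07294.

[18] G. Moore, hep-ph/9603384.

[19] M. D'Onofrio, K. Rummukainen and A. Tranberg, Phys. Rev. Lett. **113** (2014) 141602.

[20] P. Huet and A. Nelson, Phys. Rev. **D53** (1996) 4578. For the diffusion constants see J. Cline and K. Kainulainen, Phys. Rev. **D101** (2020) 063525.

[21] V. Cirigliano, A. Crivellin, W. Dekens, J. de Vries, M. Hoferichter and E. Mereghetti, arXiv:1903.03625, Eq. (5) and Tables I–III.

[22] C. Abel et al., Phys. Rev. Lett. **124** (2020) 081803.

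[23] R. Alonso, E. Jenkins, A. Manohar and M. Trott, JHEP **04** (2014) 159.

[24] J. Brod, U. Haisch and J. Zupan, JHEP **11** (2013) 180.

[25] J. Annala and K. Rummukainen, Phys. Rev. **D107** (2023) 073006.

[26] M. Tanaka, arXiv:2505.09984; K. Ogawa and M. Tanaka, arXiv:2608.05950.
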